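\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rm}{Rm}

\begin{document}
\title[An isoperimetric proof of the rigidity of stable MOTS]
{An isoperimetric proof of the rigidity of stable marginally outer trapped surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlotto proved that an initial data set in boosted harmonic asymptotics which obeys the dominant energy condition and contains an unbounded, properly embedded, stable marginally outer trapped surface is a slice of the Minkowski spacetime. We give a short proof, which also covers proper immersions. Wirtinger's inequality shows that large geodesic circles on the surface are asymptotically at least as long as Euclidean ones, and a radial test function then shows that the surface is flat. No curvature estimate, blow-down or elliptic decay estimate is needed. The same computation gives the classification of non-compact stable marginally outer trapped surfaces in general initial data sets.
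\end{abstract}

\maketitle

\section{Introduction}

In General Relativity, marginally outer trapped surfaces (MOTS) serve to detect a black hole from a single space-like slice $(M,g,k)$ of a spacetime. They are usually taken to be closed, but unbounded ones may appear as boundaries of trapped regions (compare \cite{AM09}) or as limits of solutions of the Plateau problem \cite{Eic09}. In \cite{Car16a}, Carlotto determined what the dominant energy condition allows for such surfaces when they are stable. The purpose of this article is to give a short proof of his results.

The first one holds for arbitrary data. It is the non-compact analogue of Hawking's theorem on the topology of black holes, and extends a theorem of Fischer-Colbrie and Schoen \cite{FS80} on minimal surfaces.

\begin{theorem1}
Let $(M,g,k)$ be a three-dimensional initial data set obeying the dominant energy condition, and let $\Sigma$ be a complete, non-compact, orientable, two-sided, immersed stable MOTS. Then either $\Sigma$ is conformally equivalent to $\mathbb{C}$, or it is a cylinder on which
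\[
K=0,\qquad \chi=0,\qquad \mu+J(\nu)=0 .
\]
In particular, the cylinder is excluded when $\mu>|J|_g$.
\end{theorem1}

This is part (2) of Theorem 1 in \cite{Car16a}, where orientability is implicit. Part (1) there recalls earlier results of Hawking and Galloway on closed surfaces, which we neither use nor reprove. The main theorem of \cite{Car16a} concerns asymptotically flat data.

\begin{theorem2}
Let $(M,g,k)$ be a three-dimensional initial data set in boosted harmonic asymptotics, obeying the dominant energy condition.\footnote{In \cite{Car16a} the dominant energy condition is a standing assumption, used in the proof but not repeated in the statement.} Suppose that it contains a complete, non-compact, properly immersed, two-sided stable MOTS. Then $(M,g,k)$ embeds isometrically in the Minkowski spacetime as a space-like slice.
\end{theorem2}

In \cite{Car16a} the surface is assumed to be embedded. The class of data is recalled in Section \ref{sec:def}; it contains the boosted slices of the Schwarzschild spacetime. Some condition on the leading term of the metric is necessary, in view of the localized solutions of Carlotto and Schoen \cite{CS16}.

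The heart of Theorem 2 is to show that the surface is flat. The earlier proofs known to us first describe its shape at infinity and then apply the Gauss--Bonnet theorem. In \cite{Car16a} this description uses the curvature estimates of Andersson and Metzger \cite{AM10}, a blow-down to a stable minimal lamination and the classification of such limits, an inequality of Schoen--Simon type, a decay iteration, Simons' inequality, a De Giorgi--Nash estimate and a linear bootstrap. For $k=0$ and Schwarzschild asymptotics the result is proved in \cite{Car16b} and, for proper immersions, in \cite[Theorem 1.3]{CCE16}. The latter proof follows a strategy of Eichmair and Metzger \cite{EM12}, which also rests on curvature estimates and a blow-down.

We reverse the order: flatness is obtained before anything is known about the second fundamental form, apart from its trace. There are three steps.
\begin{enumerate}
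\item A non-compact stable MOTS is flat if it is not simply connected, or if its geodesic circles of radius $t$ have length at least $(2\pi-o(1))t$.
\item On a properly immersed plane whose mean curvature decays quadratically, the geodesic circles do have at least this length. The reason is that the ambient coordinates are almost harmonic, so that Hurwitz's proof of the isoperimetric inequality applies. Stability plays no role here.
\item Once $K$ and $\chi$ vanish, the second fundamental form equals $-k$, and the shape at infinity is found by integrating along straight lines. The Gauss equation then forces the ADM energy to vanish.
\end{enumerate}
Beyond textbook material, the proof of Theorem 2 quotes two results. One is the classical inequality of Fiala and Hartman for geodesic circles on an arbitrary complete surface. The other is the rigidity case of the positive energy theorem, which is invoked at the very end, exactly as in \cite{Car16a}.

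Step (1) uses the method of radial test functions, due to Pogorelov \cite{Pog81} and developed in \cite{GL86, CM02, Cas06, BC14}. Its non-simply connected case, and this route to statements such as Theorem 1, are known: see Reiris \cite{Rei10} and B\'erard and Castillon \cite{BC14}. The idea of deducing flatness from a sharp comparison with Euclidean area growth appears, for stable minimal surfaces in $\R^3$, in the work of Munteanu, Sung and Wang \cite{MSW23}. Hurwitz's method was applied to minimal surfaces by Reid \cite{Rei59} and Hsiung \cite{Hsi61}; see also \cite{Cha78}. Reading off the energy from the leading term of a curvature, as in step (3), is Carlotto's idea. Our contribution is the asymptotic isoperimetric argument of step (2), together with the observation that it replaces the whole a priori analysis at infinity.

\section{Definitions and notations}\label{sec:def}

Manifolds are connected and have no boundary, unless otherwise stated. As in \cite{Car16a}, the theorems hold when $g$ is $\mathcal{C}^2$, $k$ is $\mathcal{C}^1$ and the immersion is $\mathcal{C}^3$. We write the proofs for smooth objects, and give the approximation needed for the general case in Appendix \ref{sec:reg}.

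\subsection{Initial data sets}

An \textsl{initial data set} $(M,g,k)$ consists of a complete Riemannian three-manifold and a symmetric $(0,2)$ tensor $k$. Its mass and current densities are
\[
\mu=\tfrac12\left(R_g+(\tr_g k)^2-|k|_g^2\right),\qquad J=\Div_g\left(k-(\tr_g k)g\right),
\]
and the \textsl{dominant energy condition} (DEC) reads $\mu\geq|J|_g$.

The data are \textsl{asymptotically flat} if $\mu$ and $J$ are integrable and the complement of a compact set is a finite union of ends, each identified with the exterior of a ball in $\R^3$ by coordinates $x$ in which
\[
g=\delta+O_2(|x|^{-1}),\qquad k=O_1(|x|^{-2}).
\]
Here $O_j(|x|^{-a})$ denotes a term whose derivatives of order $i\leq j$ are $O(|x|^{-a-i})$.

\subsection{Boosted harmonic asymptotics}

\begin{definition}[\cite{Car16a}]
Asymptotically flat data are in \textsl{boosted harmonic asymptotics} if on each end
\begin{equation}\label{eq:bha}
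g=\delta+\mathcal{K}\,F(x)\,b+O_2(|x|^{-2}),
\end{equation}
where $\mathcal{K}\geq0$ is a constant and, for some positive numbers $\beta_l,\zeta_l$,
\[
b=\sum_{l=1}^3\beta_l^2\,dx^l\otimes dx^l,\qquad F(x)=\Big(\sum_{l=1}^3\zeta_l^2(x^l)^2\Big)^{-1/2}.
\]
\end{definition}

We shall only use that $b$ is a constant inner product, and that $F$ is smooth, positive and homogeneous of degree $-1$ on $\R^3\setminus\{0\}$.

\subsection{Rigidity in the positive energy theorem}

The ADM energy of an end is
\[
\mathcal{E}=\frac1{16\pi}\lim_{s\to\infty}\int_{|x|=s}\sum_{i,j}(g_{ij,i}-g_{ii,j})\frac{x^j}{|x|}.
\]
We use the following result in the same form as \cite[Section 2.3]{Car16a}.

\begin{theorem}[\cite{SY81, Wit81, PT82, BC96, ChM06}]\label{thm:pet}
If an asymptotically flat initial data set obeys the DEC and has an end with $\mathcal{E}=0$, then it embeds isometrically in the Minkowski spacetime as a space-like slice with second fundamental form $k$.
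\end{theorem}

\subsection{Marginally outer trapped surfaces}

Let $\Sigma$ be a surface immersed in $M$, with unit normal $\nu$, second fundamental form $A(v,v')=g(D_v\nu,v')$ and Gauss curvature $K$. From now on $\nabla$, $\Delta$, $\Div$ and integrals over $\Sigma$ refer to the induced metric. The null second fundamental form is $\chi=A+k|_\Sigma$, and $\Sigma$ is a \textsl{MOTS} if $\tr_\Sigma\chi=0$. Set
\[
Q=\mu+J(\nu)+\tfrac12|\chi|^2 .
\]
Under the DEC we have $Q\geq0$, with equality only where $\chi=0$ and $\mu+J(\nu)=0$.

Let $W$ be the tangent field dual to $k(\nu,\cdot)|_\Sigma$. Following \cite{AMS08}, a MOTS is \textsl{stable} if the operator
\[
\mathcal{L}u=-\Delta u+2\langle W,\nabla u\rangle+\left(K-Q+\Div W-|W|^2\right)u
\]
has non-negative principal Dirichlet eigenvalue on every regular, relatively compact domain. Stability will enter only through the following inequality of Galloway and Schoen, whose proof we recall.

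\begin{lemma}[\cite{GS06}]\label{lem:gs}
On a stable MOTS, and on any of its coverings, every compactly supported Lipschitz function $\phi$ satisfies
\begin{equation}\label{eq:stab}
\int Q\phi^2\leq I(\phi):=\int\left(|\nabla\phi|^2+K\phi^2\right).
\end{equation}
\end{lemma}

\begin{proof}
Near the support of $\phi$ there is a function $u>0$ with $\mathcal{L}u\geq0$, namely a principal eigenfunction or its lift. With $U=W-\nabla\log u$ we have
\[
0\leq u^{-1}\mathcal{L}u=\Div U-|U|^2+K-Q .
\]
Multiply by $\phi^2$, integrate by parts and use $-2\phi\langle\nabla\phi,U\rangle-\phi^2|U|^2\leq|\nabla\phi|^2$.
\end{proof}

\subsection{Geodesic circles}

Let $\Sigma$ be any smooth, complete, non-compact, orientable Riemannian surface, and let $r$ be the distance from a fixed point. We denote by $V(t)$ the area of $B_t=\{r\leq t\}$ and by $L(t)$ the length of $\{r=t\}$, so that $V(t)=\int_0^tL$ by the coarea formula. We also set
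\[
G(t)=\int_0^t\Big(\int_{B_s}K\Big)ds=\int_\Sigma(t-r)_+K .
\]
The next statement is the Gauss--Bonnet formula for geodesic balls, integrated in the radius. It becomes an inequality because of the cut locus.

\begin{theorem}[Fiala, Hartman, Shiohama--Tanaka]\label{thm:fh}
For almost every $t>0$, the ball $B_t$ is a compact surface whose boundary $\{r=t\}$ consists of finitely many disjoint, piecewise smooth, simple closed curves, and
\begin{equation}\label{eq:fh}
G(t)+L(t)\leq2\pi\int_0^te(B_s)\,ds ,
\end{equation}
where $e$ is the Euler characteristic.
\end{theorem}

See \cite{Fia41, Har64, ST89} and \cite[Chapter 4]{SST03}; the inequality is recalled in this form in \cite[Section 2.1]{BC14}. All statements involving $L(t)$ or $\partial B_t$, including limits, refer to these radii. Since $B_s$ is connected and has non-empty boundary, $e(B_s)\leq1$, with equality only for a disk. In particular
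\begin{equation}\label{eq:fh2}
G(t)+L(t)\leq2\pi t .
\end{equation}

\section{Flatness and conformal type}\label{sec:flat}

This section is purely intrinsic. We prove a criterion for flatness and deduce Theorem 1.

\begin{proposition}\label{pro:flat}
Let $\Sigma$ be a complete, non-compact, orientable surface on which \eqref{eq:stab} holds for a continuous function $Q\geq0$. Assume that
\begin{enumerate}
\item[(a)] $\Sigma$ is not simply connected, or
\item[(b)] $\liminf_{t\to\infty}L(t)/t\geq2\pi$.
\end{enumerate}
Then $K$ and $Q$ vanish identically.
\end{proposition}

\begin{proof}
In case (a), large balls contain a non-contractible loop, so $e(B_s)\leq0$ for large $s$, and $G$ is bounded above by \eqref{eq:fh}. In case (b), \eqref{eq:fh2} gives $\limsup G(t)/t\leq0$. In both cases, for every $\e>0$ there is $C_\e>0$ such that
\begin{equation}\label{eq:sublin}
G(t)\leq\e t+C_\e\qquad\text{for } t\geq0 .
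\end{equation}

Let $f\in\mathcal{C}^2([0,R])$ satisfy $f(R)=0$, and extend it by zero. Both $f^2$ and its derivative vanish at $R$, so Taylor's formula gives $f(r)^2=\int_0^R(f^2)''(t)\,(t-r)_+\,dt$. Hence $\int Kf(r)^2=\int_0^R(f^2)''G\,dt$. Adding the gradient term, we get
\begin{equation}\label{eq:radial}
I(f(r))=\int_0^R\Big(2ff''\,G+(f')^2\,(2G+L)\Big)dt .
\end{equation}

Given $T>0$, take $f(t)=1-T^{-1}\log(1+t)$ and $R=\exp(T)-1$, and put $\phi_T=f(r)$. Then $0\leq f\leq1$ and $f''>0$ on $[0,R]$. Using \eqref{eq:sublin}, and the bound $2G+L\leq4\pi t$ that follows from \eqref{eq:fh2}, we find
\[
I(\phi_T)\leq\int_0^R\Big(\frac{2(\e t+C_\e)}{T}+\frac{4\pi t}{T^2}\Big)\frac{dt}{(1+t)^2}\leq2\e+\frac{2C_\e+4\pi}{T}.
\]
Thus $I(\phi_T)\to0$ as $T\to\infty$, while $\phi_T\to1$ and $\nabla\phi_T\to0$ locally uniformly. By \eqref{eq:stab}, $Q=0$. Moreover, the Cauchy--Schwarz inequality for the non-negative quadratic form $I$ gives, for every test function $\psi$,
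\[
\Big(\int K\psi\Big)^2=\lim_{T\to\infty}\Big(\int\langle\nabla\phi_T,\nabla\psi\rangle+K\phi_T\psi\Big)^2\leq\limsup_{T\to\infty}I(\phi_T)\,I(\psi)=0 .
\]
Therefore $K=0$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
If $\Sigma$ is not simply connected, then $K=Q=0$ by Lemma \ref{lem:gs} and Proposition \ref{pro:flat}. Being complete, flat, orientable and non-compact, $\Sigma$ is then a cylinder. If $\Sigma$ is simply connected, take $f(t)=1-t/R$ in \eqref{eq:radial}. By \eqref{eq:fh2},
\[
0\leq R^{-2}\int_0^R(4\pi t-L)\,dt=2\pi-R^{-2}V(R).
\]
A complete surface with at most quadratic area growth is parabolic \cite{CY75}, so $\Sigma$ is conformally equivalent to $\mathbb{C}$ by uniformization.
\end{proof}

\section{Rigidity of asymptotically flat data}\label{sec:af}

We shall deduce Theorem 2 from the following statement, which needs no assumption on the leading term of the metric.

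\begin{proposition}\label{pro:plane}
Let $(M,g,k)$ be asymptotically flat and obey the DEC. Then every complete, non-compact, properly immersed, two-sided stable MOTS $\Sigma$ is isometric to the Euclidean plane and has $Q=0$.
\end{proposition}

Cutting off the asymptotic coordinates of the ends, we obtain a map $x:M\to\R^3$ that agrees with them outside a compact set. Let $X:\Sigma\to\R^3$ be its composition with the immersion, and let $\rho=|X|$. The map $X$ is Lipschitz, and $\rho$ is proper because the immersion is. The Christoffel symbols of $g$ are $O(|x|^{-2})$, so as $\rho\to\infty$
\begin{equation}\label{eq:X}
|dX(v)|=\left(1+O(\rho^{-1})\right)|v|,\qquad\nabla^2X=-A\otimes dx(\nu)+O(\rho^{-2}).
\end{equation}
The error terms depend only on the ambient metric, and not on $A$. Taking traces and using the MOTS equation $\tr_\Sigma A=-\tr_\Sigma k$, we get
\begin{equation}\label{eq:harm}
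|dX|^2=2+O(\rho^{-1}),\qquad\Delta X=O(\rho^{-2}).
\end{equation}

\begin{lemma}\label{lem:iso}
Let $\Sigma$ be a complete, non-compact, orientable, properly immersed MOTS, not necessarily stable, in an asymptotically flat initial data set. Then:
\begin{enumerate}
\item[(i)] $V(t)/t\to\infty$ as $t\to\infty$;
\item[(ii)] if $\Sigma$ is simply connected, $\liminf_{t\to\infty}L(t)/t\geq2\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:X} and \eqref{eq:harm},
\[
\rho\,\Delta\rho=|dX|^2+X\cdot\Delta X-|\nabla\rho|^2\geq1-O(\rho^{-1}).
\]
Fix $\rho_0>0$ so that $\Delta\rho\geq1/(2\rho)$ and $|\nabla\rho|\leq2$ where $\rho\geq\rho_0$. Let $w=\Psi(\rho)$, where $\Psi$ is smooth and convex, vanishes on $[0,\rho_0]$ and has slope one on $[\rho_0+1,\infty)$. Then $|\nabla w|\leq2$ and $\Delta w\geq0$ on all of $\Sigma$, and
\begin{equation}\label{eq:w}
\Delta w\geq\frac1{2\rho}\qquad\text{outside a compact set.}
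\end{equation}

(i) The divergence theorem gives $2L(t)\geq\int_{B_t}\Delta w$. The right-hand side is non-decreasing and eventually positive, so $L$ is bounded away from zero for large $t$. Since $\rho\leq C(1+r)$, it follows from \eqref{eq:w} that, for $t_0$ large,
\[
\int_\Sigma\Delta w\geq\frac1{2C}\int_{t_0}^\infty\frac{L(t)}{1+t}\,dt=\infty .
\]
Going back to the first inequality, we see that $L(t)\to\infty$. This proves (i).

(ii) Fix $\e\in(0,1/5)$. By \eqref{eq:X}, \eqref{eq:harm} and \eqref{eq:w} there is a compact set $Z\subset\Sigma$ outside of which
\[
|dX(v)|\leq(1+\e)|v|,\qquad|dX|^2\geq2-\e,\qquad|\Delta X|\leq\e\,\Delta w .
\]
For $c\in\R^3$ put $\sigma=|X-c|$, and consider the locally Lipschitz vector field
\[
Y=\tfrac12\nabla(\sigma^2)+\e\,\sigma\nabla w .
\]
The first summand is the field used for minimal surfaces in $\R^3$. The second one compensates for the failure of $X$ to be harmonic. Indeed, almost everywhere,
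\[
\Div Y=|dX|^2+\big[(X-c)\cdot\Delta X+\e\,\sigma\Delta w\big]+\e\langle\nabla\sigma,\nabla w\rangle ,
\]
and outside $Z$ the bracket is non-negative, whatever $c$ is. Hence
\begin{equation}\label{eq:Y}
\Div Y\geq2-5\e\quad\text{and}\quad|Y|\leq(1+3\e)\,\sigma\qquad\text{outside }Z .
\end{equation}
On $Z$ we have $|\Div Y|\leq C_\e(1+|c|)$. Here and below $C_\e$ denotes constants independent of $c$ and $t$.

Let $t\geq1$ be so large that $Z\subset\{r<t\}$. Since $\Sigma$ is diffeomorphic to the plane, the outer component $\Gamma$ of $\partial B_t$ bounds a compact disk $\Omega\supset B_t$. Let $\ell\leq L(t)$ be the length of $\Gamma$, and choose $c$ to be the mean value of $X$ over $\Gamma$. Then $|c|\leq C(1+t)$. By the Cauchy--Schwarz and Wirtinger inequalities, with a dot denoting the arclength derivative,
\[
\int_\Gamma\sigma\leq\Big(\ell\int_\Gamma|X-c|^2\Big)^{1/2}\leq\frac{\ell}{2\pi}\Big(\ell\int_\Gamma|\dot X|^2\Big)^{1/2}\leq(1+\e)\frac{\ell^2}{2\pi}.
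\]
The divergence theorem for $Y$ on $\Omega$, together with \eqref{eq:Y}, now yields
\[
(2-5\e)\,V(t)\leq(1+3\e)(1+\e)\frac{L(t)^2}{2\pi}+C_\e\,t .
\]
By (i) the last term is $o(V(t))$. As $\e$ is arbitrary,
\begin{equation}\label{eq:iso}
L(t)^2\geq(4\pi-o(1))\,V(t).
\end{equation}
This says that $(\sqrt V)'\geq\sqrt\pi-o(1)$. Integrating, $V(t)\geq(\pi-o(1))t^2$, and (ii) follows by inserting this bound in \eqref{eq:iso}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:plane}]
Suppose first that $\Sigma$ is orientable. If it were not simply connected, it would be a flat cylinder by Proposition \ref{pro:flat}(a). Its area growth would then be linear, contradicting Lemma \ref{lem:iso}(i). So $\Sigma$ is simply connected, and Lemma \ref{lem:iso}(ii) and Proposition \ref{pro:flat}(b) give $K=Q=0$.

If $\Sigma$ were not orientable, the same argument would apply to its orientable double cover, which is properly immersed and satisfies \eqref{eq:stab}. This is impossible, because every isometric involution of the Euclidean plane has a fixed point.
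\end{proof}

It remains to see what such a plane imposes on the expansion \eqref{eq:bha}.

\begin{proof}[Proof of Theorem 2]
By Proposition \ref{pro:plane} we may identify $\Sigma$ with the Euclidean plane, with coordinates $y$, and $A=-k|_\Sigma=O(\rho^{-2})$. The exterior of a large disk is connected, so it is mapped into a single end of $M$. We work in that end.

We first find the tangent plane at infinity. By \eqref{eq:X} we have $\nabla^2X=O(\rho^{-2})$, and so for $|y|$ large
\[
\nabla^2(\rho^2)(v,v)=2|dX(v)|^2+2X\cdot\nabla^2X(v,v)\geq|v|^2 .
\]
Integrating along rays gives $\rho\geq|y|/2$ for $|y|$ large, whence $\nabla^2X=O(|y|^{-2})$. Thus $dX$ converges along each ray, and its oscillation on the circle $|y|=s$ is $O(1/s)$. It follows that $dX$ tends at infinity to a linear map $P:\R^2\to\R^3$, which is isometric by \eqref{eq:X}, and that $X(sy)/s\to Py$ as $s\to\infty$.

Choose a $b$-orthonormal basis $v_1,v_2$ of the plane $\Pi=P(\R^2)$. We regard $v_1,v_2$ as constant vector fields on the end, and write $\partial_1,\partial_2$ for the derivatives along them. By the coordinate formula for the curvature tensor of $g$, and by \eqref{eq:bha},
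\begin{equation}\label{eq:rm}
\begin{split}
&\Rm(v_1,v_2,v_2,v_1)\\
&\quad=\partial_1\partial_2\,g(v_1,v_2)-\tfrac12\partial_1^2\,g(v_2,v_2)-\tfrac12\partial_2^2\,g(v_1,v_1)+O(|\partial g|^2)\\
&\quad=-\tfrac12\mathcal{K}\,(\partial_1^2+\partial_2^2)F+O(|x|^{-4}).
\end{split}
\end{equation}
Fix $y\neq0$ and evaluate this at $x=X(sy)$. By the Gauss equation, the sectional curvature of $g$ along the tangent plane of $\Sigma$ at $sy$ is $K-\det A=O(s^{-4})$. These tangent planes converge to $\Pi$ and $|\Rm|=O(s^{-3})$, so the left-hand side of \eqref{eq:rm} is $o(s^{-3})$. The second derivatives of $F$ are homogeneous of degree $-3$. Multiplying by $s^3$ and letting $s\to\infty$, we therefore obtain
\[
\mathcal{K}\,(\partial_1^2+\partial_2^2)F=0\qquad\text{on }\Pi\setminus\{0\}.
\]
In polar coordinates $(\tau,\theta)$ on the Euclidean plane $(\Pi,b)$ we have $F=a(\theta)/\tau$ with $a>0$, and so
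\[
(\partial_1^2+\partial_2^2)F=\tau^{-3}(a''+a).
\]
This is positive where $a$ attains its minimum. Hence $\mathcal{K}=0$.

Consequently $\partial g=O(|x|^{-3})$ in this end, so its ADM energy vanishes. Theorem \ref{thm:pet} completes the proof.
\end{proof}

\appendix

\section{Data of finite regularity}\label{sec:reg}

Suppose that $g$ is $\mathcal{C}^2$, $k$ is $\mathcal{C}^1$ and the immersion is $\mathcal{C}^3$, so that the induced metric $h$ is $\mathcal{C}^2$. In Lemma \ref{lem:gs} the eigenfunction belongs to $W^{2,p}_{\rm loc}$ for all finite $p$, and the computation holds almost everywhere. The only other use of smoothness was in Theorem \ref{thm:fh}, which we now apply to a nearby metric.

Give $\Sigma$ a compatible smooth structure and fix $\eta>0$. Smooth metrics are dense in the strong $\mathcal{C}^2$ topology, so there is a smooth metric $\tilde h$ such that
\[
\tfrac23h\leq\tilde h\leq\tfrac32h,\qquad|\tilde h-h|_h\to0\ \text{ at infinity},\qquad\int_\Sigma\big|K_{\tilde h}\,dA_{\tilde h}-K_h\,dA_h\big|\leq\eta .
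\]
Define $r,B_t,V,L,G$ by means of the complete metric $\tilde h$. Then \eqref{eq:fh} and \eqref{eq:fh2} hold.

In Lemma \ref{lem:iso} we still apply the divergence theorem and Wirtinger's inequality in the metric $h$. The $h$-length of $\partial B_t$ is $(1+o(1))L(t)$ and the two area forms are comparable, so (i) follows as before. In particular $V(t)\to\infty$. Hence the $h$-area of $B_t$ is $(1+o(1))V(t)$, and (ii) follows as well.

In Section \ref{sec:flat}, the Dirichlet integral for $h$ is at most $3/2$ times that for $\tilde h$. So, for $0\leq f\leq1$, identity \eqref{eq:radial} is replaced by
\[
I(f(r))\leq\eta+\int_0^R\Big(2ff''\,G+(f')^2\big(2G+\tfrac32L\big)\Big)dt ,
\]
where $I$ still refers to $h$, and $2G+\frac32L\leq4\pi t-\frac12L$. The linear test function gives $V(R)\leq(4\pi+2\eta)R^2$, which suffices for Theorem 1. If (a) or (b) holds for $\tilde h$, the logarithmic test function gives $\limsup_{T\to\infty}I(\phi_T)\leq\eta$, and thus
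\[
\int Q\leq\eta,\qquad\Big(\int K\psi\Big)^2\leq\eta\,I(\psi)
\]
for every test function $\psi$. These two inequalities involve only $h$. In each application of Proposition \ref{pro:flat} the hypothesis holds for every choice of $\eta$ and $\tilde h$, so letting $\eta\to0$ gives $K=Q=0$.

\end{document}
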